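# Waves started in the interior: a short proof that the $\bar\partial$-Neumann Laplacian is essentially self-adjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perez and Stollmann proved that on a strongly pseudoconvex $G$-manifold with compact quotient, the $\bar\partial$-Neumann Laplacian is essentially self-adjoint on the smooth, compactly supported forms in its domain. We give a one-page proof. A wave started from an interior test form stays smooth and compactly supported and satisfies both boundary conditions, so Chernoff's argument applies directly. No cutoffs adapted to the boundary are needed, and the group action can be replaced by completeness. As a supplement, we derive the two theorems of Perez and Stollmann on generalized eigenforms.

## 1. Statement and background

Let $M$ be a smoothly bounded open subset of a complex $n$-manifold, with a smooth Hermitian metric on $\overline M=M\cup bM$. Write $\operatorname{dist}$ for the length distance on $\overline M$. We take $M$ connected, since the Laplacian is the orthogonal sum of the Laplacians of the components.

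Forms have a fixed bidegree $(p,q)$, which we omit from the notation. Supports of forms in $C_c^\infty(\overline M)$ may meet $bM$. Supports of *test forms*, the elements of $C_c^\infty(M)$, may not.

Let $\bar\partial$ be the maximal operator in $L^2$, and let $\bar\partial^*$ be its Hilbert space adjoint. Put
$$
Tu=(\bar\partial u,\bar\partial^*u),\qquad \operatorname{dom}T=\operatorname{dom}\bar\partial\cap\operatorname{dom}\bar\partial^* .
$$
The $\bar\partial$-Neumann Laplacian $\square=T^*T$ is the self-adjoint operator of the closed form $Q(u,v)=\langle Tu,Tv\rangle$. Set
$$
\mathcal C=C_c^\infty(\overline M)\cap\operatorname{dom}\square,\qquad \mathcal D^\infty=\bigcap_{k\ge1}\operatorname{dom}\square^k .
$$
On test forms $\square$ acts as a differential operator, so $C_c^\infty(M)\subset\mathcal D^\infty$.

**Assumption (A)** of [PS1] is the following. The manifold is the total space of a principal bundle for a Lie group $G$ acting holomorphically, the metric is invariant, and $\overline M/G$ is compact. The boundary is strongly pseudoconvex, $q>0$, and $\square$ satisfies Kohn's pseudolocal estimate [FK, E]. We use only the qualitative part of that hypothesis:
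$$
\alpha\in L^2\cap H^s_{\rm loc}(\overline M)\ \Longrightarrow\ (1+\square)^{-1}\alpha\in H^{s+1}_{\rm loc}(\overline M),\qquad s=0,1,2,\dots \tag{1}
$$

The main theorem of Perez and Stollmann [PS1, Theorem 1] says that under (A), $\square$ is essentially self-adjoint on $\mathcal C$. We prove it in a more general form.

**Theorem 1.** *Suppose that*

* **(C)** *closed bounded subsets of $\overline M$ are compact;*
* **(R)** *$\mathcal D^\infty\subset C^\infty(\overline M)$.*

*Then $\square$ is essentially self-adjoint on $\mathcal C$. Assumption (A) implies (C) and (R).*

### Previous work

The difficulty is that multiplication by a cutoff function does not preserve $\operatorname{dom}\square$. In general it destroys the second boundary condition, $\bar\partial u\in\operatorname{dom}\bar\partial^*$.

The only earlier proof I know is the original one [PS1, §7]. It first produces a core of smooth forms. It then derives, in special boundary charts, a differential condition on the cutoffs along $bM$. It solves this condition with uniform bounds, using the collars and partitions of unity of bounded geometry. Finally it needs an estimate for the commutator of $\square$ with these cutoffs.

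The closest later result is due to Bianchi, Güneysu and Setti [BGS], for the scalar Neumann Laplacian on a complete manifold with boundary. They use Chernoff's wave equation method [C] to obtain a core of compactly supported functions. They then smooth these functions with the heat semigroup, and restore compact support with cutoffs satisfying the Neumann condition. For $\square$, this last step would again require adapted cutoffs and a commutator estimate.

Berger [B, Proposition 4.6] obtains a smooth, compactly supported core on complete Hermitian manifolds with boundary. That is a core for the form $Q$, a weaker property than being a core for $\square$.

### What is new

We start the wave from an interior test form. It then stays in $\mathcal D^\infty$, so smoothness, both boundary conditions and compact support hold at once. There is no smoothing step, and no cutoff ever has to preserve $\operatorname{dom}\square$. This removes the boundary charts, the adapted cutoffs, the second-order commutator estimate and bounded geometry. The same proof covers all powers of $\square$ and, with a short addition, the degree $q=0$ (§3).

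The tools are classical. The concluding argument is Chernoff's, and Lemma 3 is the usual energy estimate for the wave equation. Finite propagation speed also follows from the Davies–Gaffney bound in [PS2] together with [S]; see [L, Proposition 5.32] for a first-order version. We prove it directly, and use no lemma from any of these papers.

## 2. Proof of Theorem 1

**Lemma 2 (product rule).** *Let $\chi$ be a bounded real Lipschitz function and let $u\in\operatorname{dom}T$. Then $\chi u\in\operatorname{dom}T$ and*
$$
|T(\chi u)-\chi Tu|\le|d\chi|\,|u|\quad\text{a.e.}
$$

*Proof.* Let $a$ denote exterior multiplication by $\bar\partial\chi$. For $w\in\operatorname{dom}\bar\partial$ of any degree, $\bar\partial(\chi w)=\chi\bar\partial w+aw$ as distributions in $M$ (mollify $\chi$ in interior charts). Since $\bar\partial$ is maximal, $\chi w\in\operatorname{dom}\bar\partial$. For such $w$ of degree $(p,q-1)$,
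$$
\langle\chi u,\bar\partial w\rangle=\langle u,\bar\partial(\chi w)-aw\rangle=\langle\chi\bar\partial^*u-a^*u,\,w\rangle .
$$
Thus $\chi u\in\operatorname{dom}T$ and $T(\chi u)-\chi Tu=(au,-a^*u)$. Finally, $a^*a+aa^*=|\bar\partial\chi|^2\le|d\chi|^2$. ∎

(Other normalizations of the fibre norms only insert a constant, which is absorbed by rescaling $\operatorname{dist}$.)

Let $W(t)=\cos(t\sqrt\square)$. For a test form $f$, the spectral theorem shows that $u(t)=W(t)f$ is a smooth curve in each Hilbert space $\operatorname{dom}\square^k$, with
$$
u''=-\square u,\qquad u(0)=f,\qquad u'(0)=0,\qquad \|u(t)\|\le\|f\| .
$$

**Lemma 3 (finite speed).** *If $f$ is a test form, then $W(t)f$ vanishes where $\operatorname{dist}(\cdot,\operatorname{supp}f)>|t|$.*

*Proof.* We may assume $f\ne0$ and $t\ge0$. Let $r=\operatorname{dist}(\cdot,\operatorname{supp}f)$. Fix a smooth nondecreasing function $h$ with $h=0$ on $(-\infty,0]$, $h>0$ on $(0,\infty)$ and $h=1$ on $[1,\infty)$. Put
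$$
\chi_t=h(r-t),\qquad \mathcal E(t)=\int_M\chi_t\,\big(|u'|^2+|Tu|^2\big).
$$
Then $\mathcal E(0)=0$, and $|d\chi_t|\le h'(r-t)$ a.e. By Lemma 2, $\chi_tu'\in\operatorname{dom}T$, so $\langle u'',\chi_tu'\rangle=-\langle Tu,T(\chi_tu')\rangle$. Hence
$$
\begin{aligned}
\mathcal E'(t)&=-\int_M h'(r-t)\big(|u'|^2+|Tu|^2\big)-2\operatorname{Re}\big\langle Tu,\;T(\chi_tu')-\chi_tTu'\big\rangle\\
&\le-\int_M h'(r-t)\big(|u'|-|Tu|\big)^2\ \le\ 0 .
\end{aligned}
$$
So $\mathcal E=0$ on $[0,\infty)$. On $\{r>t\}$ we therefore have $u'(s)=0$ for $0\le s\le t$, and so $u(t)=f=0$ there. ∎

**Proof of Theorem 1.** Let $f$ be a test form. The wave $W(t)f$ lies in $\mathcal D^\infty$, so it is smooth up to the boundary by (R). Its support is compact by Lemma 3 and (C). Thus
$$
W(t)f\in\mathcal C\qquad\text{for all }t\in\mathbb R. \tag{2}
$$

The map $1+\square$ is an isomorphism from $\operatorname{dom}\square$, with the graph norm, onto $L^2$. It therefore suffices to show that $(1+\square)\mathcal C$ is dense in $L^2$. Let $v\perp(1+\square)\mathcal C$, and put $g(t)=\langle W(t)f,v\rangle$. By (2),
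$$
g''(t)=-\langle\square W(t)f,v\rangle=g(t).
$$
Since $g$ is bounded on $\mathbb R$, it vanishes. So $\langle f,v\rangle=g(0)=0$ for every test form $f$, and $v=0$.

Now assume (A). Iterating (1) gives $\operatorname{dom}\square^k\subset H^k_{\rm loc}(\overline M)$, and Sobolev's lemma gives (R). Write $\overline M=G\cdot K$ with $K$ compact. For some $\varepsilon>0$, all closed $\varepsilon$-balls centred in $K$ are compact. By invariance every closed $\varepsilon$-ball is compact, so $\overline M$ is complete. A complete, locally compact length space satisfies (C), by the Hopf–Rinow theorem [BBI, Theorem 2.5.28]. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. Powers, and the degree $q=0$

**Corollary 4.** *Assume (C), and assume (R) in bidegree $(p,\max(q,1))$. Then $C_c^\infty(\overline M)\cap\mathcal D^\infty$ is a core for $\square^m$ in bidegree $(p,q)$, for every $m\ge1$.*

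*Proof.* For $q\ge1$ we showed that $W(t)f$ belongs to this space for every test form $f$. If $v$ is orthogonal to the image of the space under $(1+\square)^m$, then $g(t)=\langle W(t)f,v\rangle$ solves $(1-\partial_t^2)^mg=0$. Every solution has the form $P_1(t)e^t+P_2(t)e^{-t}$ with polynomials $P_1,P_2$. Boundedness again gives $g=0$, and hence $v=0$.

For $q=0$, only the smoothness of $W(t)f$ needs a new argument. If $w\in\mathcal D^\infty$ has degree $(p,0)$, then $\bar\partial w\in\operatorname{dom}T$, and
$$
Q(\bar\partial w,\phi)=\langle\square w,\bar\partial^*\phi\rangle=\langle\bar\partial\square w,\phi\rangle\qquad(\phi\in\operatorname{dom}T).
$$
So $\square\bar\partial w=\bar\partial\square w$. By iteration $\bar\partial w\in\mathcal D^\infty$, and by (R) it is smooth on $\overline M$. Take $w=\int_0^t(t-s)W(s)f\,ds$. Then $W(t)f=f-\bar\partial^*\bar\partial w$ is smooth on $\overline M$, since $\bar\partial^*$ acts as a differential operator with smooth coefficients. ∎

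## 4. Generalized eigenforms

We now derive Theorems 2 and 3 of [PS1], using (2). Assume (C) and (R).

For $\lambda\in\mathbb R$, call $u\in L^2_{\rm loc}(\overline M)$ a *$\lambda$-eigenform* if
$$
\langle u,(\square-\lambda)\phi\rangle=0\qquad\text{for all }\phi\in\mathcal C .
$$
A *generalized eigenform* in the sense of [PS1] agrees on each compact set with an element of $\operatorname{dom}Q$, and satisfies $Q(u,\phi)=\lambda\langle u,\phi\rangle$ for smooth, compactly supported $\phi\in\operatorname{dom}Q$. It is a $\lambda$-eigenform, because $Q(u,\phi)=\langle u,\square\phi\rangle$ for $\phi\in\mathcal C$. The next lemma includes the converse.

Write $c(t)=\cos(t\sqrt\lambda)$, which is real for all real $\lambda$. For compact $E\subset\overline M$, put $u_E=\mathbf 1_Eu$ and $\delta=\operatorname{dist}(\cdot,\overline M\setminus E)$.

**Lemma 5.** *Let $u$ be a $\lambda$-eigenform. Then*
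$$
W(t)u_E=c(t)\,u\qquad\text{on }\{\delta>|t|\}. \tag{3}
$$
*Moreover, $u$ is smooth on $\overline M$ and is a generalized eigenform in the sense of [PS1].*

*Proof.* Let $f$ be a test form supported in $\{\delta>|t|\}$. For $|s|\le|t|$, the form $W(s)f\in\mathcal C$ is supported in $E$. On this interval $g(s)=\langle u_E,W(s)f\rangle$ therefore satisfies $g''=-\lambda g$, with $g'(0)=0$. Thus $g(t)=c(t)g(0)$, which proves (3).

Choose $\psi\in C_c^\infty(-1,1)$ with $\int\psi c=1$, and set $v=\int\psi(t)W(t)u_E\,dt$. The cosine transform of $\psi$ decreases rapidly, so $v\in\mathcal D^\infty$. By (3), $v=u$ on $\{\delta>1\}$, and these open sets exhaust $\overline M$ as $E$ grows. Pairing with test forms gives $\square v=\lambda u$ there. Hence $Q(u,\phi)=\langle\square v,\phi\rangle=\lambda\langle u,\phi\rangle$ for all $\phi\in\operatorname{dom}Q$ supported there. Smoothness follows from (R). ∎

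The Schnol-type theorem of [PS1] is proved there with a Caccioppoli inequality and Weyl sequences for forms, following [BLS]. Identity (3) replaces both. Let $C_b(E)=E\cap\{\delta\le b\}$ be the inner $b$-collar of $E$.

**Theorem 6.** *Let $u\neq0$ be a $\lambda$-eigenform. Then $\lambda\in\sigma(\square)$ if either of the following holds.*

1. *There are $b>0$ and compact sets $E_k$ with $\|\mathbf 1_{C_b(E_k)}u\|/\|\mathbf 1_{E_k}u\|\to0$.*
2. *For some $z_0$, $e^{-\alpha\operatorname{dist}(\cdot,z_0)}u\in L^2$ for every $\alpha>0$.*

*Proof.* Fix $b>0$ and a compact set $E$. Split $u_E=u_1+u_2$, where $u_1=\mathbf 1_{C_b(E)}u$ and $u_2=\mathbf 1_{\{\delta>b\}}u$. For $0\le t<b/2$, let $A_t=W(t)-c(t)$.

By (3), $A_tu_E=0$ on $\{\delta>b/2\}$. By Lemma 3, $\langle u_2,A_tf\rangle=0$ for test forms $f$ supported in $\{\delta<b-t\}$, so $A_tu_2=0$ on $\{\delta\le b/2\}$. Therefore
$$
\|A_tu_E\|\le\|A_tu_1\|\le(1+|c(t)|)\,\|u_1\|.
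$$

The function
$$
\Phi(s)=\int_0^{b/2}\big(\cos(t\sqrt s)-c(t)\big)^2dt,\qquad s\ge0,
$$
is continuous and is positive for $s\ne\lambda$. By the Riemann–Lebesgue lemma, it has a limit at least $b/4$ at infinity.

Suppose $\lambda\notin\sigma(\square)$. Then $\Phi\ge\kappa>0$ on $\sigma(\square)$, and the spectral theorem gives $\kappa\|u_E\|^2\le\int_0^{b/2}\|A_tu_E\|^2dt$. So there is $\theta\in(0,1)$, independent of $E$, with
$$
\|\mathbf 1_{C_b(E)}u\|^2\ge\theta\,\|\mathbf 1_Eu\|^2 .
$$
This excludes condition 1.

Now take $b=1/2$, let $E_k$ be the closed ball of radius $k$ about $z_0$, and put $N(k)=\|\mathbf 1_{E_k}u\|^2$. Since $C_b(E_k)\subset E_k\setminus E_{k-1}$, we get $N(k)-N(k-1)\ge\theta N(k)$. So $N(k)$ grows exponentially. This excludes condition 2, which gives $N(k)=O(e^{2\alpha k})$ for all $\alpha>0$. ∎

For the converse we use the classical Hilbert–Schmidt argument [Be], which also underlies the proof in [PS1]. Lemma 5 adds smoothness up to the boundary.

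**Theorem 7.** *Assume (A), and let $\omega\in L^2(M,\mathbb R)$. For spectrally almost every $\lambda$ there is a generalized eigenform $e_\lambda\ne0$ with eigenvalue $\lambda$, smooth on $\overline M$, such that $\omega e_\lambda\in L^2$.*

*Proof.* Replace $\omega$ by $|\omega|$ plus a positive continuous $L^2$ function, so that $1/\omega$ is locally bounded on $\overline M$.

Let $S=(1+\square)^{-n-1}$. By (1), Sobolev's lemma and the closed graph theorem, $|Sf(x)|\le C\|f\|$ for $x$ in a compact set $K$ with $G\cdot K=\overline M$. By invariance the bound holds for all $x$.

Let $\nu$ be the spectral measure of a vector $f_0$ of maximal spectral type. Let $J:L^2(\nu)\to L^2$ be the isometry $Jg=g(\square)f_0$, and let $(g_i)$ be an orthonormal basis of $L^2(\nu)$. Bessel's inequality gives
$$
\sum_i|SJg_i(x)|^2\le C^2\operatorname{rank}\Lambda^{p,q},
$$
so $\sum_i\|\omega SJg_i\|^2<\infty$. Thus the orthogonal series $k(\lambda)=\sum_i\overline{g_i(\lambda)}\,\omega SJg_i$ converges in $L^2(\nu;L^2)$.

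Put $e_\lambda=(1+\lambda)^{n+1}k(\lambda)/\omega$, so that $\omega e_\lambda\in L^2$. For each compactly supported $v\in L^2$ and $\nu$-almost every $\lambda$,
$$
\langle v,e_\lambda\rangle=(1+\lambda)^{n+1}\sum_i\langle J^*Sv,g_i\rangle\, g_i(\lambda)=(J^*v)(\lambda).
$$
The functions $J^*v$ are dense in $L^2(\nu)$, so $e_\lambda\neq0$ almost everywhere.

For each $\phi\in\mathcal C$, the identity $J^*\square\phi=\lambda J^*\phi$ gives $\langle(\square-\lambda)\phi,e_\lambda\rangle=0$ almost everywhere. For each ball of integer radius about a fixed point, choose a countable graph-norm dense set among the forms in $\mathcal C$ supported in that ball. Outside one null set the equation holds for all the chosen forms, and by continuity for all $\phi\in\mathcal C$. So $e_\lambda$ is a $\lambda$-eigenform, and Lemma 5 finishes the proof. ∎
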